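\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DTWuT}{\mathrm{DTWuT}}
\newcommand{\sq}{\mathrm{sq}}
\newcommand{\val}{\mathrm{val}}

\title{Quasi-Polynomial Complexity of Dynamic Time Warping under Translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dynamic Time Warping compares two sequences of points by the cost of their best monotone alignment. Dynamic Time Warping under Translation ($\DTWuT$) also optimizes over the position of one sequence. For the $L_1$ norm in fixed dimension this takes polynomial time. For Euclidean and squared Euclidean distances it was unknown whether the optimum can be found, to high precision, in polynomial time, and the best lower bound was quadratic.

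We determine the complexity of both problems up to a constant factor in the exponent. For squared distances in $\R^d$, we give an exact $n^{\Oh(d\log n)}$-time algorithm and an $n^{\Omega(d\log n)}$ lower bound under the Exponential Time Hypothesis. The lower bound already applies to time series on the real line. For the Euclidean norm and $d\ge2$, the same bounds hold for computing polynomially many bits of the optimum. More generally, unless $\mathrm{FPT}=\mathrm{W}[1]$, the only $L_p$ norms in the plane that admit a $(1+\eps)$-approximation in time polynomial in the input size and $\log(1/\eps)$ are $L_1$ and $L_\infty$.
\end{abstract}

\section{Introduction}

\paragraph{Dynamic Time Warping (DTW).}
DTW is a standard distance between time series and between polygonal curves. Let $P=(p_1,p_2,\dots)$ and $Q=(q_1,q_2,\dots)$ be sequences of at most $n$ points in $\R^d$. A \emph{traversal} is a sequence of index pairs, called \emph{cells}, that leads from $(1,1)$ to $(|P|,|Q|)$ by steps $(1,0)$, $(0,1)$ and $(1,1)$. The DTW distance is the minimum, over all traversals, of the total cost of the visited cells. In computational geometry a cell $(i,j)$ usually costs $\|p_i-q_j\|_p$, and in time series analysis it usually costs $\|p_i-q_j\|_2^2$. Dynamic programming computes either version in time $\Oh(n^2)$, which is essentially optimal under the Strong Exponential Time Hypothesis~\cite{ABW15,BK15}.

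\paragraph{DTW under Translation (DTWuT).}
To compare shapes, or signals with an unknown offset, one optimizes the traversal $\pi$ and a translation $\tau\in\R^d$ together:
\[
\DTWuT_p(P,Q)=\min_{\pi,\tau}\sum_{(i,j)\in\pi}\|p_i+\tau-q_j\|_p,\qquad
\DTWuT_\sq(P,Q)=\min_{\pi,\tau}\sum_{(i,j)\in\pi}\|p_i+\tau-q_j\|_2^2.
\]
In practice, such problems are attacked by iterative methods with no guarantee of reaching the optimum~\cite{QY06,CAS15,VTC20}. The rigorous study of $\DTWuT$ is due to Bringmann, Kisfaludi-Bak, K\"unnemann, Marx, and Nusser~\cite{BKKMN22}. They solve $\DTWuT_1$ in time $\Oh(n^{2d+2})$, which also covers $L_\infty$ in the plane. They $(1+\eps)$-approximate $\DTWuT_2$ in the plane in time $\widetilde\Oh(n^{2.5}/\eps^2)$, and their basic grid search takes time $(n/\eps)^{\Oh(d)}$ in $\R^d$. On the negative side, they show that the quadratic lower bound for DTW carries over. They also note that $\DTWuT_2$ contains the geometric median problem, so its value cannot in general be expressed by radicals.

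The last obstacle says nothing about running time, since a geometric median can be approximated in time polynomial in $\log(1/\eps)$~\cite{CLMPS16}. It does not apply to squared distances at all: there the best translation for a given traversal is an average, and the optimum is rational. So does $\DTWuT_\sq$ have a polynomial-time algorithm, and can $\DTWuT_2$ be computed to high precision in polynomial time? To our knowledge, both questions were open in every dimension in which they arise, and no superquadratic lower bound was known for either problem.

\subsection{Our Results}

We answer both questions negatively, with matching algorithms. The dimension $d$ is fixed throughout, but the constants hidden in exponents do not depend on it.

\begin{theorem}[Algorithms]\label{thm:algo}
For sequences of at most $n$ points in $\R^d$ with $B$-bit integer coordinates, $\DTWuT_\sq$ can be computed exactly in time $n^{\Oh(d\log n)}B^{\Oh(1)}$. For $\eps\in(0,1/2)$, a $(1+\eps)$-approximation of $\DTWuT_2$ can be computed in time $(n\log(1/\eps))^{\Oh(d\log n)}B^{\Oh(d)}$.
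\end{theorem}

\paragraph{Squared distances.}
Our main result is that this running time is optimal under the Exponential Time Hypothesis (ETH)~\cite{IP01}.

\begin{theorem}[Lower Bound for Squared Distances]\label{thm:sq}
ETH implies that there is a constant $c>0$ such that, for every $d\ge1$, no algorithm $(1+\eps)$-approximates $\DTWuT_\sq$ in $\R^d$ in time $\Oh\big((n^{\log n}/\eps)^{cd}\big)$, where $\eps$ is part of the input. In particular, no exact algorithm runs in time $\Oh(n^{cd\log n})$. This holds even for integer coordinates with $\Oh(\log^2n)$ bits.
\end{theorem}

The number of bits is optimal too. An optimal translation is an average of fewer than $2n$ integer vectors, so there are only $(n2^B)^{\Oh(d)}$ candidates for it. Our construction also shows, unconditionally, that there can be $n^{\Omega(d\log n)}$ isolated optimal translations (Corollary~\ref{cor:count}).

\paragraph{$L_p$ norms.}
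On the line all $L_p$ norms agree with $L_1$. From dimension two on, we obtain the following.

\begin{theorem}[Lower Bounds for $L_p$ Norms]\label{thm:lp}
For every $d\ge2$, the statement of Theorem~\ref{thm:sq} holds for $\DTWuT_2$. For every fixed $1<p<\infty$ it holds for $\DTWuT_p$ with the exponent $c$ in place of $cd$.
\end{theorem}

Hence each of the running times $(n/\eps)^{\Oh(d)}$ and $(n\log(1/\eps))^{\Oh(d\log n)}$ is essentially the best of its kind for the Euclidean norm. A weaker hypothesis is enough to exclude polynomial time.

\begin{theorem}[No Polynomial Time]\label{thm:w1}
Unless $\mathrm{FPT}=\mathrm{W}[1]$, there is no $(1+\eps)$-approximation in time polynomial in $n$, $B$ and $\log(1/\eps)$ for $\DTWuT_\sq$ in $\R^1$, or for $\DTWuT_p$ in $\R^2$ with $1<p<\infty$.
\end{theorem}

\paragraph{Techniques.}
We view $\DTWuT$ as a parametric shortest path problem with parameter $\tau$. With one linear parameter, the number of different shortest paths is $n^{\Oh(\log n)}$ by a halving argument of Gusfield~\cite{Gus80}; see~\cite{GR19,BFP22,CGR26} for polynomial weights and for several parameters. Our algorithms apply this known argument to polynomial approximations of the cell costs.

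The lower bounds are the main contribution. Carstensen~\cite{Car83} and Mulmuley and Shah~\cite{MS01} built graphs with $n^{\Omega(\log n)}$ parametric shortest paths, and Gajjar and Radhakrishnan~\cite{GR19} made them planar. We use their idea of recomputing the coarse digits of the parameter many times, so that a narrow graph can determine the fine digits. A large number of paths does not make optimization hard, however, and DTW does not allow arbitrary edge weights. We first design a gadget whose cost on the intended paths is \emph{exactly} the squared distance between the parameter and a number with $\log n$ digits of $\log n$ bits each. All digit strings are then equally good, and small penalties can test arbitrary constraints between digits. Next we realize such costs by two time series. This step uses the fact that an optimal alignment of binary strings skips short runs~\cite{ABW15,Kus21}. Finally, we pass from squared distances to norms. Two devices come from the lower bounds of Bringmann, Staals, W\k{e}grzycki, and van Wordragen~\cite{BSWW24} for the Earth Mover's Distance under translation: each coordinate of $\tau$ selects a part of the solution, and opposite gadgets placed far apart cancel an unwanted dependence on $\tau$.

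\subsection{Open Problems}

\paragraph{The constant in the exponent.} We do not know the smallest $c$ for which $\DTWuT_\sq$ on the line can be solved in time $n^{(c+o(1))\log n}$.

\paragraph{The $L_1$ norm.} Our reduction needs a norm with curvature. It leaves open whether the $\Oh(n^{2d+2})$ bound for $\DTWuT_1$ can be improved.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, take logarithms to base $2$, and let $\|\cdot\|$ be the Euclidean norm. The first unit vector is $e_1$. Under a translation $\tau$, the \emph{length} of the cell $(i,j)$ is the norm of $p_i+\tau-q_j$. ETH implies that there is $\xi>0$ such that 3-Coloring on $\nu$ vertices cannot be solved in time $\Oh(2^{\xi\nu})$~\cite{IPZ01}.

A \emph{$(d,k,L)$-CSP}, for $k,L\ge2$, has $dk$ variables, indexed by $[d]\times[k]$, with values in $\{0,\dots,L-1\}$. For every two variables it lists the allowed pairs of values. It is \emph{satisfiable} if some assignment uses allowed pairs only.

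A \emph{staircase instance} has \emph{sites} $x=1,\dots,s$, each with a \emph{slope} $\beta_x\in\mathbb Q^d$ and a \emph{potential} $\varphi_x\colon\{0,\dots,s\}\to\mathbb Q$. A vector $y\in\{0,1\}^s$ turns site $x$ \emph{on} if $y_x=1$, and has \emph{heights} $h_x=y_1+\dots+y_x$. Its cost under $\tau\in\R^d$ is
\begin{equation}\label{eq:F}
F(y,\tau)=\|\tau\|^2+\sum_xy_x\langle\beta_x,\tau\rangle+\sum_x\varphi_x(h_x).
\end{equation}
Since $y_x=h_x-h_{x-1}$, a fixed charge for turning a site on can be written into the potentials.

\section{Lower Bound for Staircases}\label{sec:stair}

This section encodes a CSP as a staircase instance.

\begin{proposition}\label{prop:stair}
Given a $(d,k,L)$-CSP, we can construct in time $s^{\Oh(1)}$ a staircase instance with $s$ sites and a number $\delta\in(0,1]$, where
\[
\max\{2^k,d\}\le s\le2^k(dkL)^{\Oh(1)},\qquad\|\beta_x\|\le1,\qquad|\varphi_x|\le3s^2,\qquad1/\delta\le s^{\Oh(k)},
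\]
such that the following holds. We have $F\ge0$. The translations $\tau$ with $\min_yF(y,\tau)=0$ are in bijection with the satisfying assignments. If there are none, then $F\ge\delta$.
\end{proposition}

\subsection{Digit Gadgets}

A digit gadget reads $k$ digits from a real number $t$. It is specified by integers $N_1,\dots,N_k\ge2^k$. Let $s$ be an upper bound on $L$, on each $N_j$, and on the number of sites of the gadget. Set
\[
\rho=112s^4,\qquad\sigma_j=\rho^{-j},\qquad\kappa_j=2\sigma_j/N_j,\qquad\val(z)=\sum_{j=1}^k\sigma_jz_j\quad\text{for }z\in\{0,\dots,L-1\}^k.
\]

\paragraph{Sites.}
The gadget consists of consecutive \emph{blocks} $b=1,\dots,2^k-1$. Block $b$ has \emph{level} $\ell(b)=j$ if $b$ is an odd multiple of $2^{j-1}$. The levels thus read $1,2,1,3,1,2,1,\dots$, and the most significant digit has the most blocks. The first block of level $j$ has \emph{width} $w_b=N_j-2^{k-j}+1$, and all others have width $1$. So the widths of level $j$ add up to $N_j$. For each \emph{threshold} $\theta\in[L-1]$, block $b$ contains $w_b$ sites with threshold $\theta$. A site $x$ inherits the level $\ell(x)$ of its block.

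Let $r_b$ be the number of sites of block $b$ that are on. Level $j$ \emph{encodes} the digit $z_j\in\{0,\dots,L-1\}$ if exactly its sites with threshold at most $z_j$ are on. In that case $r_b=w_bz_j$ for all its blocks. The gadget encodes $z$ if every level $j$ encodes $z_j$.

\paragraph{Coefficients.}
The following numbers let each level pass its digit on to all later levels.

\begin{lemma}\label{lem:gamma}
We can compute numbers $\gamma_b$, one for each block, such that for every level $i$:
\begin{enumerate}
\item[(a)] $\sum_{\ell(a)=i}\gamma_aw_a=0$;
\item[(b)] $\sum_{\ell(a)=i}\gamma_{\max(a,b)}w_a=\kappa_j\sigma_i$ for every block $b$ of level $j>i$;
\item[(c)] $|\gamma_a|\le8\sigma_i\sigma_{i+1}$ for every block $a$ of level $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
We treat the levels in the order $i=k,\dots,1$. The blocks of level greater than $i$ are the multiples of $2^i$ strictly between $0$ and $2^k$. For such a block $b$, of level $j$, let
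\[
T_i(b)=\kappa_j\sigma_i-\gamma_b\sum_{a<b,\ \ell(a)=i}w_a,
\]
and let $T_i(0)=T_i(2^k)=0$. For a block $a$ of level $i$, set
\[
\gamma_a=\big(T_i(a-2^{i-1})-T_i(a+2^{i-1})\big)/w_a.
\]
By telescoping, $\sum_{a>b,\ \ell(a)=i}\gamma_aw_a=T_i(b)$ for every multiple $b$ of $2^i$. For $b=0$ this is (a), and for a block $b$ it is (b). By induction, $|T_i(b)|\le2\sigma_i\sigma_{i+1}+8s\sigma_{i+1}\sigma_{i+2}\le4\sigma_i\sigma_{i+1}$, which gives (c).
\end{proof}

\paragraph{Cost.}
Let $G_j=\sum_{\ell(a)=\ell(b)=j}\gamma_{\max(a,b)}w_aw_b$. Here and below, double sums range over ordered pairs and include $a=b$. A site $x$ of level $j$ and threshold $\theta$ gets the charge
\[
\alpha_x=(\theta-\tfrac12)(\kappa_j\sigma_j-G_j/N_j).
\]
Suppose that the gadget is entered at height $h\in[0,s]$, so that the height after block $b$ is $h^{(b)}=h+r_1+\dots+r_b$. The cost of the gadget is
\[
M=t^2+\sum_{x\text{ on}}\big(\alpha_x-\kappa_{\ell(x)}t\big)+\frac12\sum_b\gamma_b\Big((h^{(b)})^2-(h^{(b-1)})^2\Big).
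\]

\begin{lemma}\label{lem:digit}
Let $t\in\R$ and $h\in[0,s]$. If the gadget encodes $z$, then $M=(t-\val(z))^2$. If it encodes no digit string, then $M\ge\eta:=\sigma_k^2/(4s)$.
\end{lemma}
\begin{proof}
Suppose that the levels $1,\dots,j-1$ encode $z_1,\dots,z_{j-1}$, and let $u=t-\sum_{i<j}\sigma_iz_i$. We claim that
\begin{equation}\label{eq:peel}
M=u^2+\sum_{\substack{x\text{ on}\\\ell(x)\ge j}}\big(\alpha_x-\kappa_{\ell(x)}u\big)+h\sum_{\ell(b)\ge j}\gamma_br_b+\frac12\sum_{\ell(a),\ell(b)\ge j}\gamma_{\max(a,b)}r_ar_b.
\end{equation}
For $j=1$ this follows by expanding the squares in the definition of $M$. Assume~\eqref{eq:peel} for $j$, and let level $j$ encode $z_j$. We collect the terms that involve level $j$.
\begin{itemize}
\item In the first sum, its sites contribute $\sigma_j^2z_j^2-G_jz_j^2/2-2\sigma_jz_ju$.
\item In the second sum, its blocks contribute $0$ by Lemma~\ref{lem:gamma}(a).
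\item In the last term, pairs of blocks of level $j$ contribute $G_jz_j^2/2$.
\item The pairs formed by a block $b$ of a later level and the blocks of level $j$ contribute $r_b\kappa_{\ell(b)}\sigma_jz_j$ by Lemma~\ref{lem:gamma}(b).
\end{itemize}
Together, these terms replace $u$ by $u-\sigma_jz_j$ in $u^2$ and in the summands of the later sites. This is~\eqref{eq:peel} for $j+1$. The case $j=k+1$ is the first statement of the lemma.

For the second statement, apply~\eqref{eq:peel} to the first level $j$ that encodes no digit. All coefficients $\gamma_b$ of levels at least $j$ are bounded in absolute value by $\Gamma=8\sigma_j\sigma_{j+1}$. Hence the last two terms of~\eqref{eq:peel} add up to at least $-\frac32\Gamma s^2$. Moreover, $|G_i|/N_i\le\Gamma s$ for $i\ge j$, so the parts of the charges that involve some $G_i$ add up to at least $-\Gamma s^3$. The remaining parts of the charges are nonnegative.

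Let $r$ be the number of sites of level $j$ that are on, and let $\Theta$ be the sum of $\theta-\frac12$ over them. Let $E$ be the sum of $\kappa_{\ell(x)}$ over the sites of later levels that are on. Then $\kappa_jr\le2s\sigma_j$ and $E\le4s\sigma_{j+1}$, so
\[
u^2-(\kappa_jr+E)u\ge-(\kappa_jr+E)^2/4\ge-(\kappa_jr)^2/4-8s^2\sigma_j\sigma_{j+1}.
\]
Adding up, we obtain
\[
M\ge\sigma_j^2\Big(\frac{2\Theta}{N_j}-\frac{r^2}{N_j^2}\Big)-28s^3\sigma_j\sigma_{j+1}=\sigma_j^2\Big(\frac{2\Theta}{N_j}-\frac{r^2}{N_j^2}-\frac1{4s}\Big).
\]
Write $r/N_j=z+f$ with an integer $z$ and $0\le f<1$. The sum $\Theta$ is smallest when the $r$ sites have the lowest possible thresholds, and then $2\Theta/N_j=z^2+2fz+f$. Thus $2\Theta/N_j-r^2/N_j^2\ge f-f^2$, which is at least $1/(2N_j)$ if $f\ne0$. If $f=0$, then $\Theta$ exceeds its smallest value by at least $1$, because level $j$ does not encode $z$. The difference is then at least $2/N_j$. In both cases it is at least $1/(2s)$, so $M\ge\sigma_j^2/(4s)\ge\eta$.
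\end{proof}

\subsection{Reduction}

\begin{proof}[Proof of Proposition~\ref{prop:stair}]
Let $U=2^kL^2$. For a variable $(i,j)$ and $\omega\in\{\pm1,\pm L\}$, let $\mathcal G((i,j),\omega)$ be the digit gadget with $t=\tau_i$, with $N_j=U+\omega$, and with $N_{j'}=U$ for $j'\ne j$. If it encodes $z$, then it increases the height by $\omega z_j$ modulo $L^2$.

For every unordered pair of variables $v,v'$ we append the four gadgets
\[
\mathcal G(v,L),\quad\mathcal G(v',1),\quad\mathcal G(v,-L),\quad\mathcal G(v',-1).
\]
After the second one we put a \emph{penalty}. It is $0$ if the height is congruent to $La+a'$ modulo $L^2$ for an allowed pair of values $(a,a')$ of $(v,v')$, and it is $1$ otherwise. All gadgets use the same parameter $s$, namely the total number of sites. This number lies in the stated range.

Every coordinate of $\tau$ is used by exactly $R=2k(dk-1)\le s$ gadgets. Let $F$ be the sum of all gadget costs and all penalties, divided by $R$. This function has the form~\eqref{eq:F}. The numbers $\kappa_j$, $|\alpha_x|$ and $|\gamma_b|$ are at most $1$, which gives the bounds on slopes and potentials. All numbers are rationals with $\Oh(k\log s)$ bits. Set $\delta=\eta/s$.

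By Lemma~\ref{lem:digit}, all summands of $F$ are nonnegative. Suppose that, for every $i$, all gadgets of coordinate $i$ encode the same string $z^i$. Then every group of four gadgets starts at a height divisible by $L^2$. So the penalties vanish if and only if $(i,j)\mapsto z^i_j$ is a satisfying assignment. Each satisfying assignment therefore gives $F=0$ at $\tau=(\val(z^1),\dots,\val(z^d))$.

Conversely, let $F(y,\tau)<\delta$. Then every gadget cost and every penalty is less than $\eta$. By Lemma~\ref{lem:digit}, each gadget of coordinate $i$ encodes a string $z$ with $|\tau_i-\val(z)|<\sqrt\eta\le\sigma_k/2$. Since $\rho\ge L$, the values of different strings differ by at least $\sigma_k$. So all gadgets of coordinate $i$ encode the same string $z^i$, and these strings form a satisfying assignment. If $F(y,\tau)=0$, then also $\tau_i=\val(z^i)$ for all $i$.
\end{proof}

\section{Lower Bound for Squared Distances}\label{sec:sq}

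We now realize the staircase instance of Proposition~\ref{prop:stair} by two sequences. They alternate between a low and a high position. The sequence $Q$ alternates more often than $P$, so every traversal has to skip some alternations. The skipped alternations will be the sites that are on, and the resulting lag between the sequences will be the height.

\subsection{Reduction}

Append $s$ sites with zero slopes and potentials, and allow only vectors $y\in\{0,1\}^{2s}$ with exactly $s$ ones. Every choice on the first $s$ sites extends to such a vector at the same cost. Set
\[
g=s+1,\qquad m_0=16sg-2s+2,\qquad A_0=2^{12}s^3,\qquad A=A_0+m_0.
\]
For $x\in[2s]$ and $0\le h\le s$, let
\[
v_x=\frac A6\beta_x,\qquad\zeta_x(h)=\frac14\Big(A\varphi_x(h)-h\big(\|v_x\|^2-\|v_{x+1}\|^2\big)\Big),
\]
where $v_{2s+1}=0$. These quantities are bounded by $s^{\Oh(1)}$. Let $H$ be a large number, to be fixed below. Each sequence consists of an \emph{anchor} followed by a \emph{core}.

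\begin{itemize}
\item \textbf{Core of $Q$.} It has \emph{low runs} numbered $0,\dots,4sg$, and between the low runs $u-1$ and $u$ it has the \emph{high run} $u$. A low run consists of two copies of $0$ and a high run of two copies of $He_1$, with two exceptions for each $x\in[2s]$. The high run $(2x-1)g$, called \emph{switch $x$}, is the single point $He_1+v_x$. The low run $2xg$, called \emph{probe $x$}, consists of two copies of $-e_1$. This core has $m_0$ points.
\item \textbf{Core of $P$.} It has \emph{low points} numbered $0,\dots,4sg-s$, with one \emph{high point} $He_1$ between any two consecutive ones. Low point $0$ is the origin. For $x\in[2s]$ and $0\le h\le s$, low point $(2x-1)g-h$ is $v_x$, and low point $2xg-h$, if it exists, is $\zeta_x(h)e_1$. This defines every low point exactly once.
\item \textbf{Anchors.} The anchor of $Q$ consists of $A_0$ copies of $10sHe_1$. The anchor of $P$ consists of $A_0$ copies of $10sHe_1+o$, for a vector $o$ fixed below.
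\end{itemize}

\subsection{Properties of the Construction}

For an allowed vector $y$, define a traversal $\pi_y$ of the cores as follows. It advances in $Q$ in every step. It advances in $P$ exactly when it enters a new run of $Q$, except when it enters or leaves a switch $x$ with $y_x=1$. The core of $Q$ has $2s$ more runs than the core of $P$ has points, so $\pi_y$ ends in the last cell.

\begin{lemma}\label{lem:cost}
The squared cost of $\pi_y$ under $\tau$ is
\[
AF(y,\tau)-A_0\|\tau\|^2+\langle\lambda,\tau\rangle+\mu,\qquad\text{where }\lambda=-2sHe_1+\lambda'\text{ and }\mu=sH^2+\mu'.
\]
Here $\lambda'$ and $\mu'\ge0$ do not depend on $y$, $\tau$ or $H$, and are bounded by $s^{\Oh(1)}$.
\end{lemma}
\begin{proof}
Every point of $Q$ is matched once, so we sum over the runs of $Q$.

If $y_x=0$, then switch $x$ is matched to a high point and costs $\|\tau-v_x\|^2$. If $y_x=1$, then switch $x$ and its two neighboring runs are matched to low point $(2x-1)g-h_x$, which is $v_x$. The switch then costs $\|\tau-He_1\|^2$. Each of the other $4sg-2s$ high runs costs $2\|\tau\|^2$.

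A low run matched to the low point $p$ costs $2\|\tau+p\|^2$, plus $4\langle\tau+p,e_1\rangle+2$ if it is a probe. Each low point is matched to one low run, apart from the $s$ points just mentioned, which are matched to two. Probe $x$ is matched to low point $2xg-h_x$, which is $\zeta_x(h_x)e_1$.

Using $2\|\tau+v\|^2-\|\tau-v\|^2=\|\tau\|^2+6\langle v,\tau\rangle+\|v\|^2$ and $\sum_xy_x=s$, the total cost becomes
\begin{equation}\label{eq:core}
f(\tau)+\sum_xy_x\big(6\langle v_x,\tau\rangle+\|v_x\|^2\big)+4\sum_x\zeta_x(h_x),
\end{equation}
where
\[
f(\tau)=2\sum_{p\text{ low}}\|\tau+p\|^2+2s(4\tau_1+2)+(8sg-3s)\|\tau\|^2+\sum_x\|\tau-v_x\|^2+s\|\tau-He_1\|^2.
\]
Expanding gives $f(\tau)=m_0\|\tau\|^2+\langle\lambda,\tau\rangle+\mu$ with $\lambda$ and $\mu$ as claimed. Summation by parts gives $\sum_xy_x\|v_x\|^2=\sum_xh_x(\|v_x\|^2-\|v_{x+1}\|^2)$. So the two sums in~\eqref{eq:core} add up to $A(F(y,\tau)-\|\tau\|^2)$.
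\end{proof}

Set $o=-\lambda/(2A_0)$ and $\Lambda=\mu+A_0\|o\|^2$. Traversing the anchors diagonally costs $A_0\|\tau+o\|^2$. If we follow this by $\pi_y$, we obtain a traversal with $|Q|$ cells and cost exactly
\begin{equation}\label{eq:total}
\Lambda+AF(y,\tau).
\end{equation}
We choose an integer $H=s^{\Oh(1)}$ so large that $\|\lambda\|\le3sH$, that $\mu'+A\le H^2/4$, and that every core point lies within $H/(64s)$ of $0$ if it is low and of $He_1$ if it is high. Then
\[
\|o\|\le H/(64s)\qquad\text{and}\qquad1\le\Lambda<\Lambda+A\le(s+\tfrac12)H^2.
\]

\begin{lemma}\label{lem:regular}
If a traversal has squared cost less than $\Lambda+A$ under $\tau$, then its cost is at least $\Lambda+AF(y,\tau)$ for some allowed $y$.
\end{lemma}
\begin{proof}
The first cell costs $\|\tau+o\|^2\le2sH^2$, so $\|\tau\|\le2sH$. A cell that pairs an anchor point with a core point would then have length at least $5sH$, which is too expensive. Hence the traversal consists of a traversal of the anchors and a traversal $\pi$ of the cores. The former costs at least $A_0\|\tau+o\|^2$, so by~\eqref{eq:total} it suffices to show that $\pi=\pi_y$ for some $y$.

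From $A_0\|\tau+o\|^2\le2sH^2$ we get $\|\tau\|\le H/(16s)$. Call a cell of $\pi$ \emph{mismatched} if it pairs a low point with a high point. Such a cell has length at least $(1-\frac1{8s})H$. Thus $s+1$ of them would cost at least $(s+1)(1-\frac1{4s})H^2\ge(s+\frac12)H^2$, and so there are at most $s$.

Number the core points of $P$ consecutively, and likewise the runs of $Q$. The \emph{lag} of a cell is the number of its run in $Q$ minus the number of its point in $P$. A cell is mismatched if and only if its lag is odd. The lag starts at $0$, ends at $2s$, and changes by at most $1$ in each step. Therefore each of the lags $1,3,\dots,2s-1$ occurs exactly once, and no other odd lag occurs. In particular the lag never decreases, since a decrease would repeat an odd lag or create another one.

Consequently, $\pi$ advances in $P$ only when it enters a new run. Each mismatched cell is entered and left by steps that increase the lag. These steps move to a new run while staying in $P$, so the run of that cell is a single point, that is, a switch. No other step increases the lag. Hence $\pi=\pi_y$, where $y$ marks these $s$ switches.
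\end{proof}

\subsection{Equivalence}

Proposition~\ref{prop:stair}, equation~\eqref{eq:total} and Lemma~\ref{lem:regular} together give the following.

\begin{proposition}\label{prop:gap}
Given a $(d,k,L)$-CSP, let $s$ and $\delta$ be as in Proposition~\ref{prop:stair}. In time $s^{\Oh(1)}$ we can construct sequences $P,Q$ in $\R^d$ with $2^k\le|P|\le|Q|\le s^{\Oh(1)}$ and rational coordinates bounded by $s^{\Oh(1)}$, and a number $1\le\Lambda\le s^{\Oh(1)}$, such that:
\begin{enumerate}
\item If the CSP is satisfiable, then $\DTWuT_\sq(P,Q)=\Lambda$, and this is attained by a traversal with $|Q|$ cells. The optimal translations are in bijection with the satisfying assignments.
\item Otherwise, $\DTWuT_\sq(P,Q)\ge\Lambda+\delta$.
\end{enumerate}
\end{proposition}

Taking $k\ge d$ and $L=2^k$, and allowing all pairs of values, yields $2^{dk^2}$ optimal translations for sequences of length $2^{\Oh(k)}$.

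\begin{corollary}\label{cor:count}
For every $d$, there are arbitrarily large $n$ and sequences of at most $n$ points in $\R^d$ whose set of optimal translations for $\DTWuT_\sq$ is finite and has size $n^{\Omega(d\log n)}$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:sq} and of Theorem~\ref{thm:w1} for squared distances]
The two cases of Proposition~\ref{prop:gap} differ by a factor of $1+s^{-\Oh(k)}$. Moving each point by at most $r$ changes $\sqrt{\DTWuT_\sq}$, and also $\DTWuT_p$, by $\Oh(nr)$. So we can round the points to a grid of spacing $s^{-\Oh(k)}$ and scale them to integers with $\Oh(k\log s)$ bits. A $(1+\eps)$-approximation with $1/\eps=s^{\Oh(k)}$ still decides the CSP.

Fix $d$, and consider a 3-Coloring instance with $\nu$ vertices. Let $k=\lceil\sqrt{\nu/d}\rceil$; for large $\nu$ we have $k\ge\max\{d,2\}$ and $dk^2\le4\nu$. After adding isolated vertices, split the vertex set into $dk$ groups of size $k$. Each group becomes a variable, whose $L=3^k$ values are its colorings. Two values are allowed if together they properly color the subgraph induced by the two groups. This CSP is satisfiable if and only if the graph is 3-colorable.

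We have $s=2^{\Oh(k)}$, $n=2^{\Theta(k)}$ and $1/\eps=2^{\Oh(k^2)}$, with absolute constants, and the coordinates have $\Oh(\log^2n)$ bits. An algorithm with running time $\Oh((n^{\log n}/\eps)^{cd})$ would thus solve 3-Coloring in time $2^{\Oh(cdk^2)}=2^{\Oh(c\nu)}$. For a small enough absolute constant $c$ this contradicts ETH.

Finally, $k$-Clique on $L$ vertices is a $(1,k,L)$-CSP. For it, $n$, $B$ and $\log(1/\eps)$ are all bounded by $2^{\Oh(k)}L^{\Oh(1)}$. An algorithm polynomial in these three quantities would make $k$-Clique fixed-parameter tractable.
\end{proof}

\section{Lower Bounds for $L_p$ Norms}\label{sec:lp}

If two sequences lie on distant parallel hyperplanes, then the length of a cell is approximately a constant plus a multiple of its squared horizontal length. A translation could undo this by moving the hyperplanes together. To prevent that, we use two copies of the instance with opposite offsets.

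Let $N$ be a fixed norm on $\R^2$ that is invariant under sign changes of either coordinate and satisfies
\[
N(1,x)=1+\chi x^2+\Oh(x^4)\quad\text{as }x\to0,\qquad\text{for some }\chi>0.
\]
We give $(w,x)\in\R\times\R^d$ the length $N(w,\|x\|)$ and write $\DTWuT_N$ for the resulting measure. Constants in this section may depend on $N$.

Take $P,Q,\Lambda,\delta$ from Proposition~\ref{prop:gap}. Let $m=|Q|$, $C=\Lambda+\delta$ and $D=\lceil KC/\delta\rceil$, where $K$ is a large constant. The sequence $P'$ lists the points $(D,p_i)$ and then the points $(9mD-D,p_i)$. The sequence $Q'$ lists the points $(0,q_j)$ and then the points $(9mD,q_j)$.

\begin{lemma}\label{lem:norm}
If the CSP is satisfiable, then $\DTWuT_N(P',Q')\le2mD+2\chi\Lambda/D+\Oh(C^2/D^3)$. Otherwise, $\DTWuT_N(P',Q')\ge2mD+2\chi C/D-\Oh(C^2/D^3)$.
\end{lemma}
\begin{proof}
In the first case, use the optimal translation $\tau$ of $P$ and $Q$, extended to $(0,\tau)$, and the optimal traversal with $m$ cells in both halves. A cell with horizontal part $x$ has $\|x\|^2\le\Lambda$ and length $D+\chi\|x\|^2/D+\Oh(\|x\|^4/D^3)$. Summing over the cells gives the bound.

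In the second case, consider any traversal and any translation $(\tau_0,\tau)$. We may assume that the cost is at most $5mD/2$. Since $N(w,x)\ge|w|$, the first cell shows that $|\tau_0|\le4mD$. A cell that pairs points from different halves would have length at least $4mD$, so there is none. The traversal therefore splits into two traversals of $P$ and $Q$, with vertical offsets $w=\tau_0+D$ and $w=\tau_0-D$. Each of them has at least $m$ cells, and its horizontal parts satisfy $\sum\|x\|^2\ge C$. The vertical offsets alone cost at least $2m\max\{D,|\tau_0|\}$, so $|\tau_0|\le5D/4$.

The excess $N(w,x)-|w|$ is nonnegative and nondecreasing in $|x|$. By the triangle inequality it is nonincreasing in $|w|$. For one half, let $W=\max\{|w|,D/4\}$, and let $\bar x=\min\{\|x\|,\sqrt C\}$ for each of its cells. We still have $\sum\bar x^2\ge C$. So this half costs at least
\[
m|w|+\sum\big(N(W,\bar x)-W\big)\ge m|w|+\frac{\chi C}W\big(1-\Oh(C/D^2)\big).
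\]
The two values of $1/W$ add up to at least $2/D$. If $|\tau_0|\le3D/4$, this follows from convexity, and otherwise one of the two values of $W$ equals $D/4$. Adding the two halves proves the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp} and of Theorem~\ref{thm:w1} for $L_p$ norms]
For large $K$, both error terms in Lemma~\ref{lem:norm} are at most $\chi\delta/(2D)$. The two cases then differ by at least $\chi\delta/D$, which is a factor of $1+s^{-\Oh(k)}$. The coordinates of $P'$ and $Q'$ are bounded by $s^{\Oh(k)}$. So the rounding and the two reductions at the end of Section~\ref{sec:sq} apply to $\DTWuT_N$ unchanged.

For the Euclidean norm in $\R^d$, take $N(w,x)=\sqrt{w^2+x^2}$ and start from an instance in dimension $d-1\ge d/2$. For $L_p$, start from an instance in dimension $1$ and take
\[
N(w,x)=\Big(\frac{|w+x|^p+|w-x|^p}2\Big)^{1/p},
\]
for which $\chi=(p-1)/2$. The linear bijection $(w,x)\mapsto(w+x,w-x)$ turns this norm into a constant multiple of the $L_p$ norm on $\R^2$. Appending zero coordinates does not change $\DTWuT_p$, which covers all $d\ge2$.
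\end{proof}

\section{Algorithms}\label{sec:algo}

We use the following result~\cite[Chapter~13]{BPR06}. Given $t$ integer polynomials in $d$ variables, of degree at most $\Delta\ge2$ and with $B$-bit coefficients, the sign vectors that they take on $\R^d$ number at most $(t\Delta)^{\Oh(d)}$ and can be listed in time $(t\Delta)^{\Oh(d)}B^{\Oh(1)}$.

\begin{lemma}\label{lem:list}
Suppose that the cost of each cell is an integer polynomial in $\tau\in\R^d$ of degree at most $\Delta\ge2$ with $B$-bit coefficients. In time $(n\Delta)^{\Oh(d\log n)}B^{\Oh(1)}$ we can compute a list of traversals that contains a cheapest traversal for every $\tau$.
\end{lemma}
\begin{proof}
Let the cost of a path in the grid of cells be the total cost of all its cells except the first. A \emph{table of order $r$} stores a path from $u$ to $v$ with at most $2^r$ steps, for every pair of cells $u,v$ that have one. Empty paths are allowed. The table is \emph{correct at $\tau$} if every stored path is a cheapest such path under $\tau$. There is only one table of order $0$, and it is correct everywhere.

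Given a table of order $r$, the candidates for a pair $u,v$ are the concatenations of the stored paths from $u$ to $w$ and from $w$ to $v$, over all cells $w$. The cost differences between candidates for the same pair form $\Oh(n^8)$ polynomials. We list their sign vectors. For each sign vector we create a table of order $r+1$, which stores a cheapest candidate for every pair. If the given table is correct at $\tau$, then so is the table created for the sign vector of $\tau$.

Each table has $(n\Delta)^{\Oh(d)}$ successors. After $\lceil\log(2n)\rceil$ rounds, we output the path from the first to the last cell in every table.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
For squared distances, apply Lemma~\ref{lem:list} with $\Delta=2$. For each listed traversal, the best translation is the average of the vectors $q_j-p_i$ over its cells. We return the best of these solutions.

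For the Euclidean norm, first test whether the optimum is $0$ by trying $\tau=q_1-p_1$. If it is not, then every traversal contains two cells with different integer vectors $q_j-p_i$, and so it costs at least $1$ under every translation. An optimal translation $\tau^*$ lies in the convex hull of these vectors. Hence all cells have length less than $2^{r_1}$ under $\tau^*$, for some $r_1=B+\Oh(d)$. Let $r_0=\lfloor\log(\eps/(2n))\rfloor$. We list the sign vectors of the polynomials $\|p_i+\tau-q_j\|^2-4^r$, for all cells and all integers $r_0\le r\le r_1$. There are $(nB\log(1/\eps))^{\Oh(d)}$ of them, and we handle each one separately.

For $a\in[1,4]$ we have $\sqrt a=2\sqrt{1-z}$ with $z=1-a/4\in[0,3/4]$. Truncating the binomial series gives a polynomial $G$ of degree $\Oh(\log(1/\eps))$ with dyadic coefficients such that $|G(a)-\sqrt a|\le\eps$ on $[1,4]$. If the sign vector places the length of a cell in $[2^r,2^{r+1})$ with $r_0\le r<r_1$, we give the cell the cost $2^rG(\|p_i+\tau-q_j\|^2/4^r)$. All other cells get cost $0$. We clear denominators and apply Lemma~\ref{lem:list}.

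Consider the sign vector of $\tau^*$. If a traversal has true cost $X\ge1$ under $\tau^*$, then its polynomial cost at $\tau^*$ differs from $X$ by at most $\eps X+2n\cdot2^{r_0}\le2\eps X$. So some listed traversal is within a factor $(1+2\eps)/(1-2\eps)$ of the optimum under $\tau^*$. The cost of each listed traversal is a convex function of $\tau$. We minimize it up to an additive error of $\eps$ in polynomial time with the ellipsoid method~\cite{GLS88}, and return the best solution found. Dividing $\eps$ by a constant at the start gives a $(1+\eps)$-approximation within the stated time.
\end{proof}

\end{document}
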